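\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A note on the plasticity of unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Kadets asked whether every non-expansive bijection of the unit sphere of a
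Banach space is an isometry. We show that this is so for every separable real
almost-CL-space and, when $1<p<\infty$, for every commutative or noncommutative
$L_p$-space, every subspace of $L_p[0,1]$ containing $\ell_p$, and every
subspace of an $\ell_p$-sum of finite-dimensional spaces. This settles the
question for all separable classical real Banach spaces, including $L_1[0,1]$.
Injectivity is not needed, and the map is always linear. The question for
arbitrary Banach spaces remains open.
\end{abstract}

\maketitle

\section{Introduction}

A metric space is called \emph{plastic} if each of its non-expansive (that is,
$1$-Lipschitz) bijections onto itself is an isometry \cite{NPW}. By a theorem
of Freudenthal and Hurewicz \cite{FH}, compact metric spaces are plastic. In
2016, Cascales, Kadets, Orihuela and Wingler \cite{CKOW} proved that the unit
ball of a strictly convex Banach space is plastic, and asked about arbitrary
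unit balls. The balls of $\ell_\infty$ and $c_0$ were recently shown to be
plastic \cite{HL,Tang}, but the general answer is negative \cite{NP}. The
corresponding question for spheres is due to Kadets (see \cite{Z}).

\begin{problem}\label{prob}
Is the unit sphere of every Banach space plastic?
\end{problem}

\noindent In finite dimensions the answer is yes, by compactness. In infinite
dimensions, Levchenko and Zavarzina \cite{LZ} treated $\ell_1$, $\ell_\infty$,
$c$ and Hilbert spaces, and Zavarzina \cite{Z} treated $c_0$. Kurik \cite{Ku}
proved that a non-expansive map between unit balls which sends sphere onto
sphere is a linear isometry. This does not answer Problem~\ref{prob}, because
no extension of the map to the ball is given. Neither does the recently
announced solution of Tingley's problem \cite{OAI}, in which the map is assumed
to be an isometry.

Our starting point is the proof by Tan and Liu \cite{TL} that almost-CL-spaces
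admitting a smooth point have the Mazur--Ulam property. Suppose that the
distances from each unit vector to two opposite faces add up to $2$. They
observed that these two distances then determine the value of the functional
supporting the face, so that an isometry of spheres carries this functional to
a functional. The estimate only needs the map to be non-expansive, provided
that opposite faces go into opposite faces. For isometries this last fact was
already available. For non-expansive maps it has to be proved, and we deduce it
from the way faces of the target space intersect.

In this note we give a positive answer to Problem~\ref{prob} for three classes
of spaces. The first contains all separable real almost-CL-spaces
(Theorem~\ref{th:CL}). The second contains all infinite-dimensional
noncommutative $L_p$-spaces, $1<p<\infty$, and many of their subspaces, such as
Hardy, Bergman and Sobolev spaces (Theorem~\ref{th:Lp}). Here the two faces are
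replaced by the two ends of a line. The third consists of the
infinite-dimensional subspaces of $\ell_p$-sums of arbitrary finite-dimensional
spaces (Theorem~\ref{th:mp}); only here do we use Kurik's theorem. In each case
we show that a non-expansive surjection between the spheres of two spaces of
the class is the restriction of a linear isometry. We do not solve
Problem~\ref{prob} for arbitrary Banach spaces.

All spaces are real Banach spaces, complex spaces being regarded as real, and
subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and the unit
sphere of $X$. The \emph{star} of $x\in S_X$ is
$St(x)=\{y\in S_X:\|x+y\|=2\}$. By the separation theorem, each convex subset
of $S_X$ lies in a set $\{x\in S_X:f(x)=1\}$ with $f\in S_{X^*}$, so the
maximal convex subsets of $S_X$ are of this form. By Zorn's lemma they cover
$S_X$. A family $\{x_\gamma^*\}\subset S_{X^*}$ is \emph{norming} if
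$\|x\|=\sup_\gamma|x^*_\gamma(x)|$ for all $x\in X$.

\begin{definition}
We call $X$ an \emph{almost-CL-space} if $\co(C\cup-C)$ is dense in $B_X$
whenever $C$ is a maximal convex subset of $S_X$. If $\co(C\cup -C)$ always
equals $B_X$, we call $X$ a \emph{CL-space}.
\end{definition}

\noindent Real $L_1(\mu)$-spaces and their isometric preduals are CL-spaces
\cite{Li1,Li2}. See \cite{MP} for more on both classes.

\section{Main Results}

We begin with the step that turns the transport of functionals into linearity.

\begin{lemma}\label{le:lin}
Let $F:S_X\to S_Y$ be surjective and let $\{x^*_\gamma\}\subset S_{X^*}$ be
norming. Suppose that for each $\gamma$ there is $y^*_\gamma\in S_{Y^*}$ with
$y^*_\gamma\circ F=x^*_\gamma$ on $S_X$. Then $F$ is the restriction of a
linear isometry of $X$ onto $Y$.
\end{lemma}

\begin{proof}
For $x_1,\dots,x_n\in S_X$ and real numbers $a_1,\dots,a_n$,
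\[
\Big\|\sum a_ix_i\Big\|=\sup_\gamma\Big|y^*_\gamma\Big(\sum a_iFx_i\Big)\Big|
\le\Big\|\sum a_iFx_i\Big\|.
\]
Since $F(S_X)=S_Y$, there is therefore a linear map $L:Y\to X$ with $L(Fx)=x$
for all $x\in S_X$. It maps $S_Y$ onto $S_X$. So it is a surjective isometry,
and $F$ is the restriction of $L^{-1}$.
\end{proof}

\begin{definition}\label{de:T}
We say that $X$ has the \emph{weak (T)-property} if there are points
$x_\gamma\in S_X$ and functionals $x^*_\gamma\in S_{X^*}$, $\gamma\in\Gamma$,
such that
\begin{enumerate}
\item[(i)] $C_\gamma=St(x_\gamma)$ is convex and $x_\gamma^*=1$ on $C_\gamma$;
\item[(ii)] the family $\{x^*_\gamma\}$ is norming;
\item[(iii)] $\dist(x,C_\gamma)+\dist(x,-C_\gamma)=2$ for all $x\in S_X$ and
$\gamma\in\Gamma$.
\end{enumerate}
We say that $Y$ has the \emph{(I)-property} if maximal convex subsets $D,D'$ of
$S_Y$ can be disjoint only when $D'=-D$.
\end{definition}

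\begin{remark}
The (T)-property of \cite{TL} asks in addition that the sets $C_\gamma$ cover
$S_X$. In (iii) the inequality $\ge$ always holds, because the sets $C_\gamma$
and $-C_\gamma$ are at distance $2$.
\end{remark}

\begin{theorem}\label{th:CL}
Suppose that $X$ has the weak (T)-property and $Y$ has the (I)-property. Then
every non-expansive surjection $F:S_X\to S_Y$ is the restriction of a linear
isometry of $X$ onto $Y$.
\end{theorem}

\begin{proof}
Fix $\gamma$ and write $C=C_\gamma$. The set
\[
C^\circ=\{(1-t)c+tx_\gamma: c\in C,\ 0<t\le1\}
\]
is a dense subset of $C$. If $x=(1-t)c+tx_\gamma\in C^\circ$ and $z\in S_X$,
then $\|x-z\|\le2(1-t)+t\|x_\gamma-z\|$. Hence
\begin{equation}\label{eq:star}
x\in C^\circ,\quad z\in S_X,\quad\|x-z\|=2\quad\Longrightarrow\quad z\in-C.
\end{equation}

We first show that $F$ maps $C$ and $-C$ into opposite faces. Let
$x\in C^\circ$ and $x'\in-C^\circ$, and let $D\ni Fx$ and $D'\ni Fx'$ be any
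maximal convex subsets of $S_Y$. Suppose that $y\in D\cap D'$, and choose
$z\in S_X$ with $Fz=-y$. Then
\[
\|x-z\|\ge\|Fx+y\|=2,\qquad\|x'-z\|\ge\|Fx'+y\|=2.
\]
Applying \eqref{eq:star} to $(x,z)$ and to $(-x',-z)$, we get $z\in C\cap-C$,
which is impossible. So $D\cap D'=\emptyset$, and $D'=-D$ by the (I)-property.
Varying $x$ while $x'$ and $D'$ are fixed, and then the other way round, we see
that $D$ does not depend on any of the choices. Since $F$ is continuous and $D$
is closed,
\[
F(C)\subset D,\qquad F(-C)\subset-D.
\]

Now we use the estimate of Tan and Liu. Take $y^*_\gamma\in S_{Y^*}$ equal to
$1$ on $D$. The functions $y^*_\gamma\circ F$ and $x^*_\gamma$ are
$1$-Lipschitz on $S_X$, equal $1$ on $C$ and equal $-1$ on $-C$. Any such
function $\varphi$ satisfies
\[
1-\dist(x,C)\le\varphi(x)\le\dist(x,-C)-1\qquad(x\in S_X).
\]
The two bounds coincide by (iii). Thus $y^*_\gamma\circ F=x^*_\gamma$, and
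Lemma~\ref{le:lin} applies.
\end{proof}

The proof needs a point that lies in both faces. It would not be enough for the
faces to be at distance zero, since preimages under $F$ need not vary
continuously. The next lemma provides such a point.

\begin{lemma}\label{le:I}
Every almost-CL-space has the (I)-property.
\end{lemma}

\begin{proof}
Let $C\ne-D$ be maximal convex subsets of $S_Y$, and let $f,g\in S_{Y^*}$ be
equal to $1$ on $C$ and on $D$, respectively.

We claim that $\sup_Cg=1$. Suppose instead that $g\le1-\sigma$ on $C$, where
$\sigma>0$. Given $d\in D$ and $\eta>0$, choose $c,c'\in C$ and
$\lambda\in[0,1]$ such that $v=\lambda c-(1-\lambda)c'$ is within $\eta$ of
$d$. Then $1-\eta\le g(v)\le1-\lambda\sigma$, so
$\|d+c'\|\le\eta+2\lambda\le\eta+2\eta/\sigma$. Hence $D\subset-C$, and $D=-C$
by maximality. This contradiction proves the claim.

Next, let $0<\varepsilon\le1/2$, and let $x\in C$ satisfy
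$g(x)\ge1-\varepsilon$. Choose $d,d'\in D$ and $\lambda\in[0,1]$ such that
$v=\lambda d-(1-\lambda)d'$ is within $\varepsilon/4$ of $x$. Then
$2\lambda-1=g(v)\ge1-5\varepsilon/4$. So $\lambda\ge1/2$ and
$\|v-d\|\le2(1-\lambda)\le5\varepsilon/4$. Moreover,
$1-\varepsilon/4\le f(v)\le1-\lambda(1-f(d))$. Thus
\[
d\in D,\qquad\|x-d\|\le2\varepsilon,\qquad f(d)\ge1-\varepsilon/2.
\]
We can repeat this step with $C$ and $D$ interchanged and $\varepsilon$ halved.
Starting from a point given by the claim, we obtain a Cauchy sequence whose
terms lie alternately in $C$ and in $D$. Its limit belongs to $C\cap D$.
\end{proof}

The following fact is contained in \cite{TL}. We include its short proof.

\begin{proposition}\label{pr:T}
Every separable almost-CL-space has the weak (T)-property.
\end{proposition}

\begin{proof}
We use all maximal convex subsets $C$ of $S_X$, so (ii) is clear. Let $(c_n)$
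be dense in $C$ and put $x_C=\sum_{n\ge1}2^{-n}c_n\in C$. If $z\in St(x_C)$,
then some $f\in S_{X^*}$ has $f(x_C)=f(z)=1$. This $f$ equals $1$ on $C$, so
$z\in C$ by maximality. Hence $St(x_C)=C$, which gives (i). Finally, if
$x\in S_X$ is within $\varepsilon$ of $\lambda c-(1-\lambda)c'$, where
$c,c'\in C$ and $\lambda\in[0,1]$, then $\|x-c\|\le2(1-\lambda)+\varepsilon$
and $\|x+c'\|\le2\lambda+\varepsilon$. This gives (iii).
\end{proof}

\begin{corollary}\label{co:CL}
Let $X$ and $Y$ be almost-CL-spaces, with $X$ separable. Every non-expansive
surjection $S_X\to S_Y$ is the restriction of a linear isometry. In particular,
$S_X$ is plastic.
\end{corollary}

\begin{example}
Corollary~\ref{co:CL} applies to $L_1[0,1]$ and to all separable
$L_1$-preduals, the Gurariy space among them. Theorem~\ref{th:CL} also covers
$L_1(\mu)$ for every $\sigma$-finite $\mu$: take as $x_\gamma$ the unit vectors
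that vanish only on a null set. Likewise it covers $c_0(\Gamma)$ and
$\ell_\infty(\Gamma)$, with the coordinate vectors as $x_\gamma$.
\end{example}

\begin{example}
By \cite{MP}, the class of almost-CL-spaces is stable under $c_0$-sums, under
$\ell_1$-sums, and under passing from $X$ to $C(K,X)$. So countable sums of
separable almost-CL-spaces have plastic spheres, and so do the spaces $C(K,X)$
with $K$ compact metric and $X$ separable almost-CL. One such space is
$c_0(\mathbb{N},\ell_1)\oplus_\infty c_0$, whose unit ball is not plastic
\cite{NP}.
\end{example}

Corollary~\ref{co:CL} reaches beyond CL-spaces. We have not seen a real
almost-CL-space that is not a CL-space in the literature, so we give one.

\begin{example}
Let $X$ be the disk algebra, regarded as a real space with the norm
$\|g\|=\max\{\|\re g\|_\infty,\|\im g\|_\infty\}$. Then $X$ is an
almost-CL-space and is not a CL-space.
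\end{example}

\begin{proof}
For $t\in\T$ put $C_t=\{g\in S_X:\re g(t)=1\}$. By averaging and compactness,
every convex subset of $S_X$ lies in a set $i^kC_t$. Multiplication by $i$ is
an isometry. For the first assertion it therefore suffices to show that each
$g$ with $\|g\|<1$ belongs to $\co(C_t\cup-C_t)$.

Put $a=\re g(t)$, $\delta=(1-\|g\|)/2$ and
$U_n=\{s\in\T:|\re g(s)-a|<2^{-n}\delta\}$. Composing a conformal map onto a
rectangle with automorphisms of the disk, we find $\psi_n\in X$ with values in
$[0,1]+i[-\delta,\delta]$ such that $\psi_n(t)=1$ and $|\psi_n|\le\delta$ on
$\T\setminus U_n$. Let
\[
\psi=\sum_{n\ge1}2^{-n}\psi_n,\qquad u=g+(1-a)\psi,\qquad v=-g+(1+a)\psi.
\]
Then $|\im u|\le1$ and $\re u\ge-1$ on $\T$. Clearly $\re u\le1$ outside $U_1$
and on $\bigcap_nU_n$. On $U_n\setminus U_{n+1}$ we have
$\re\psi\le1-(1-\delta)2^{-n}$, so
\[
\re u\le1+2^{-n}\big(\delta-(1-a)(1-\delta)\big)\le1,
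\]
because $1-a\ge2\delta$ and $\delta\le1/2$. Thus $u\in C_t$. In the same way
$v\in C_t$, and $g=\frac{1+a}2u-\frac{1-a}2v$.

It follows that each $C_t$ is maximal, since a functional is determined by its
values on $C_t$. Now let $g$ be a conformal map of the disk onto the square
$(-1,1)+i(-1,1)$. If $\|g\pm h\|\le1$, then at each point of $\T$ either
$\re h$ or $\im h$ vanishes. So $h^2$ is real on $\T$, and hence constant. As
$h$ vanishes at the preimage of a corner, $h=0$. Therefore $g$ is an extreme
point of $B_X$. If $|\re g(t)|<1$, then $g\notin C_t\cup-C_t$, and so
$g\notin\co(C_t\cup-C_t)$.
\end{proof}

We turn to $L_p$-spaces, $1<p<\infty$. By an \emph{$L_p$-subspace} we mean a
closed real-linear subspace of the Haagerup space $L_p(\M)$ of a von Neumann
algebra $\M$. This includes all subspaces of real or complex $L_p(\mu)$. Such
spaces are strictly convex and smooth \cite{PX}, and the class is stable under
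ultrapowers \cite{R}. They satisfy the Clarkson inequality \cite{PX}
\begin{equation}\label{eq:Cl}
\tfrac12\big(\|x+y\|^p+\|x-y\|^p\big)\le\|x\|^p+\|y\|^p\qquad(p<2),
\end{equation}
and the reverse inequality when $p>2$. For $p\ne2$ we write $x\perp y$ if
equality holds. By \cite[Theorem A.1]{RX}, this happens exactly when
$x^*y=xy^*=0$. Consequently $\{x:x\perp y\}$ is a linear subspace, and
$x\perp y$ implies $\|x+y\|^p=\|x\|^p+\|y\|^p$. The use of this equality case
in the study of isometries goes back to Lamperti \cite{La}.

\begin{definition}
An $L_p$-subspace $X$ is \emph{rich} if there is a sequence
$(w_n)\subset S_X$ such that $\|x+w_n\|^p\to\|x\|^p+1$ for every $x\in X$.
\end{definition}

\begin{lemma}\label{le:orth}
Let $X,Y$ be $L_p$-subspaces and let $F:S_X\to S_Y$ be a non-expansive
surjection. Then $F$ is an odd bijection. Let $T:X\to Y$ be its homogeneous
extension, so that $T(tx)=tFx$ for $x\in S_X$ and $t\in\mathbb R$.
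\begin{enumerate}
\item[(i)] If $p<2$ and $a\perp b$ in $X$, then $Ta\perp Tb$ and
$T(a+b)=Ta+Tb$.
\item[(ii)] If $p>2$, the same holds for $T^{-1}$ and orthogonal pairs in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Fz=-Fx$, then $\|x-z\|=2$, and so $z=-x$ by strict convexity (compare
\cite{CKOW}). As $F$ is onto, it is odd and injective. Therefore
\begin{equation}\label{eq:pm}
\|Fx\pm Fx'\|\le\|x\pm x'\|\qquad(x,x'\in S_X).
\end{equation}

(i) We may assume that $a,b\ne0$ and $\|a\|^p+\|b\|^p=1$. Define $c,d$ by
$F(a\pm b)=c\pm d$. By \eqref{eq:pm}, $\|c\|\le\|a\|$ and $\|d\|\le\|b\|$,
while \eqref{eq:Cl} gives $1\le\|c\|^p+\|d\|^p$. Hence $\|c\|=\|a\|$,
$\|d\|=\|b\|$ and $c\perp d$. Put $v=F^{-1}(c/\|c\|)$. For both signs,
\eqref{eq:pm} gives
\[
(1+\|a\|)^p+\|b\|^p=\Big\|\frac c{\|c\|}+c\pm d\Big\|^p\le\|v+a\pm b\|^p.
\]
Averaging over the sign and using \eqref{eq:Cl}, we get $1+\|a\|\le\|v+a\|$.
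By strict convexity $v=a/\|a\|$, that is, $Ta=c$. Since $F(b\pm a)=d\pm c$, the
same argument gives $Tb=d$.

(ii) Let $c\perp d$ be nonzero with $\|c\|^p+\|d\|^p=1$, and define $a,b$ by
$F^{-1}(c\pm d)=a\pm b$. Now $\|a\|\ge\|c\|$ and $\|b\|\ge\|d\|$, while
Clarkson's inequality gives $1\ge\|a\|^p+\|b\|^p$. Again $\|a\|=\|c\|$,
$\|b\|=\|d\|$ and $a\perp b$. Put $v=F(a/\|a\|)$. For both signs,
\[
(1-\|c\|)^p+\|d\|^p=\Big\|\frac a{\|a\|}-(a\pm b)\Big\|^p\ge\|v-(c\pm d)\|^p.
\]
Averaging and using Clarkson's inequality, we get $\|v-c\|\le1-\|c\|$. By strict
convexity $v=c/\|c\|$, that is, $Ta=c$. Likewise $Tb=d$.
\end{proof}

\begin{theorem}\label{th:Lp}
Let $1<p<\infty$, and let $X$ and $Y$ be rich $L_p$-subspaces. Then every
non-expansive surjection $F:S_X\to S_Y$ is the restriction of a linear isometry
of $X$ onto $Y$.
\end{theorem}

\begin{proof}
For $p=2$, the parallelogram law forces equality in \eqref{eq:pm}. So $F$
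preserves inner products, and Lemma~\ref{le:lin} applies. (Plasticity in this
case is proved in \cite{LZ}.) Assume from now on that $p\ne2$.

We first show that $T$ is non-expansive. Let $\widetilde X\supset X$ and
$\widetilde Y\supset Y$ be the ultrapowers along a free ultrafilter on
$\mathbb N$. Applying $F$ termwise gives a non-expansive surjection
$S_{\widetilde X}\to S_{\widetilde Y}$ extending $F$. We keep the letters $F$
and $T$ for this map and its homogeneous extension, to which
Lemma~\ref{le:orth} applies. For a vector $a$ of norm at most one, write
$h(a)=(1-\|a\|^p)^{1/p}$.

Let $p<2$. Since $X$ is rich, the class $w\in S_{\widetilde X}$ of $(w_n)$ is
orthogonal to all of $X$. For $a\in B_X$, the vector $a+h(a)w$ has norm one. By
Lemma~\ref{le:orth}(i), its image is $Ta+h(a)Tw$, with $Ta\perp Tw$. Comparing
two such vectors, we obtain
\begin{equation}\label{eq:cancel}
\|Ta-Ta'\|^p+|h(a)-h(a')|^p\le\|a-a'\|^p+|h(a)-h(a')|^p
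\end{equation}
for all $a,a'\in B_X$.

Let $p>2$. Take instead $w'\in S_{\widetilde Y}$ orthogonal to all of $Y$. For
$a\in B_X$, Lemma~\ref{le:orth}(ii) shows that the unit vector $Ta+h(a)w'$ is
the image of $a+h(a)T^{-1}w'$, and that $a\perp T^{-1}w'$. This gives
\eqref{eq:cancel} again. In both cases $T$ is non-expansive on $B_X$, and hence
on $X$ by homogeneity.

Now let $x\in S_X$, and let $x^*\in S_{X^*}$ and $y^*\in S_{Y^*}$ norm $x$ and
$Fx$. We estimate $y^*\circ T$ from the two points $\pm tx$, as in Figiel's
argument \cite{Fi}. Since $y^*(T(\pm tx))=\pm t$,
\[
t-\|tx-v\|\le y^*(Tv)\le\|tx+v\|-t\qquad(v\in X,\ t>0).
\]
The norm is smooth at $x$, so both bounds tend to $x^*(v)$ as $t\to\infty$.
Thus $y^*\circ F=x^*$ on $S_X$. The functionals $x^*$ obtained in this way are
norming, and Lemma~\ref{le:lin} completes the proof.
\end{proof}

\begin{corollary}\label{co:Lp}
For $1<p<\infty$, the following spaces have plastic unit spheres:
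\begin{enumerate}
\item[(i)] $L_p(\M)$ for every von Neumann algebra $\M$, in particular the
Schatten class $S_p$;
\item[(ii)] every subspace of real or complex $L_p(\mu)$ that contains a
normalized sequence tending to $0$ almost everywhere, and $L_p(\mu)$ itself;
\item[(iii)] every subspace of real $L_p[0,1]$ that contains an isomorphic copy
of $\ell_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Finite-dimensional spheres are plastic by compactness, so we only have to check
richness in infinite dimensions. We may assume that $p\ne2$, since every
infinite-dimensional Hilbert space is rich.

(i) Take mutually orthogonal nonzero projections $q_n\in\M$ and unit vectors
$w_n\in q_nL_p(\M)q_n$. Since $q_n\to0$ strongly, $(1-q_n)x(1-q_n)\to x$ in
norm for every $x\in L_p(\M)$. These elements are orthogonal to $w_n$.

(ii) Richness follows from the Brezis--Lieb lemma \cite{BL}. In $L_p(\mu)$
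itself, take a disjointly supported normalized sequence.

(iii) On such a subspace the norm topology differs from the topology of
convergence in measure \cite[Sections 6.4 and 7.2]{AK}. So it contains a
normalized sequence tending to $0$ in measure, and (ii) applies to a
subsequence.
\end{proof}

\begin{example}
Part (ii) covers the Hardy space $H^p$, the Bergman space $A^p$, and the Sobolev
spaces $W^{k,p}(\Omega)$ with the norm
$(\sum_{|\alpha|\le k}\|D^\alpha f\|_p^p)^{1/p}$. One normalizes, respectively,
the functions $(1+z)^n$, the functions $z^n$, and a sequence of test functions
with disjoint supports.
\end{example}

The cancellation in \eqref{eq:cancel} is also available in spaces that are
neither strictly convex nor smooth. To make use of it we need the theorem of
Kurik \cite{Ku}: \emph{if $X,Y$ are Banach spaces and $\Phi:B_X\to B_Y$ is
non-expansive with $\Phi(S_X)=S_Y$, then $\Phi$ is the restriction of a linear
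isometry of $X$ onto $Y$.}

\begin{theorem}\label{th:mp}
Let $1<p<\infty$, and let $X$ and $Y$ be infinite-dimensional subspaces of
$\ell_p$-sums of sequences of finite-dimensional spaces. Then every
non-expansive surjection $F:S_X\to S_Y$ is the restriction of a linear isometry
of $X$ onto $Y$. In particular, $S_X$ is plastic.
\end{theorem}

\begin{proof}
All limits are taken along a fixed free ultrafilter $\U$ on $\mathbb N$. Both
spaces are reflexive, and weak convergence implies norm convergence in each
coordinate. So in either space
\begin{equation}\label{eq:mp}
\lim_n\|y+u_n\|^p=\|y\|^p+\lim_n\|u_n\|^p
\end{equation}
whenever $(u_n)$ is bounded and tends weakly to $0$. This is property $(m_p)$
of Kalton and Werner \cite{KW}.

Fix a weakly null sequence $(w_n)\subset S_X$. For $a\in B_X$, put $r=\|a\|$ and
$h=h(a)=(1-r^p)^{1/p}$. By \eqref{eq:mp}, $\|a+hw_n\|\to1$. So we can choose
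$x_n\in S_X$ with $\|x_n-a-hw_n\|\to0$. Let $\Phi(a)\in B_Y$ be the weak limit
of $Fx_n$, and put
\[
u_n=Fx_n-\Phi(a),\qquad k=\lim_n\|u_n\|.
\]
Then $\|\Phi(a)\|^p+k^p=1$, and $\Phi(a)=Fa$ when $a\in S_X$.

We claim that $k=h$. Two applications of \eqref{eq:mp} on each side give
\[
2k^p=\lim_n\lim_m\|Fx_n-Fx_m\|^p\le\lim_n\lim_m\|x_n-x_m\|^p=2h^p,
\]
so $k\le h$. For the converse, choose $z_n\in S_X$ with $Fz_n=-Fx_n$. Let $b$
be the weak limit of $z_n$ and put $l=\lim_n\|z_n-b\|$. Then $\|b\|^p+l^p=1$ and
\[
2^p=\lim_n\|x_n-z_n\|^p\le(r+\|b\|)^p+(h+l)^p.
\]
Since $\ell_p^2$ is strictly convex, $\|b\|=r$ and $l=h$. Therefore
\begin{align*}
2^p(1-k^p)+2k^p&=\lim_n\lim_m\|Fx_n+Fx_m\|^p\le\lim_n\lim_m\|x_n-z_m\|^p\\
&=\|a-b\|^p+2h^p\le2^p(1-h^p)+2h^p.
\end{align*}
As $2^p>2$, this gives $k\ge h$ and proves the claim.

Now take a second point $a'\in B_X$, with corresponding $h'$, $x_n'$ and $u_n'$.
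By the claim, $\lim_n\|u_n-u_n'\|\ge|h-h'|$. Hence
\begin{align*}
\|\Phi(a)-\Phi(a')\|^p+|h-h'|^p&\le\lim_n\|Fx_n-Fx_n'\|^p\\
&\le\lim_n\|x_n-x_n'\|^p=\|a-a'\|^p+|h-h'|^p.
\end{align*}
So $\Phi:B_X\to B_Y$ is a non-expansive extension of $F$, and Kurik's theorem
applies.
\end{proof}

The classical real Banach spaces are the spaces $L_p(\mu)$, $1\le p<\infty$,
and the isometric preduals of $L_1(\mu)$. Corollaries~\ref{co:CL}
and~\ref{co:Lp} together answer Problem~\ref{prob} for all of them in the
separable case.

\begin{corollary}
The unit sphere of every separable classical real Banach space is plastic.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory},
Springer, New York, 2006.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of
functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983),
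486--490.

\bibitem{CKOW} B. Cascales, V. Kadets, J. Orihuela and E. J. Wingler,
Plasticity of the unit ball of a strictly convex Banach space, RACSAM 110
(2016), 723--727.

\bibitem{Fi} T. Figiel, On nonlinear isometric embeddings of normed linear
spaces, Bull. Acad. Polon. Sci. 16 (1968), 185--188.

\bibitem{FH} H. Freudenthal and W. Hurewicz, Dehnungen, Verk\"urzungen,
Isometrien, Fund. Math. 26 (1936), 120--122.

\bibitem{HL} R. Haller and N. Leo, Plasticity of the unit ball of the real
Banach space $\ell_\infty$, arXiv:2607.04892.

\bibitem{KW} N. J. Kalton and D. Werner, Property $(M)$, $M$-ideals, and almost
isometric structure of Banach spaces, J. Reine Angew. Math. 461 (1995),
137--178.

\bibitem{Ku} K. A. Kurik, Non-expansive maps between unit balls that send the
sphere onto the sphere are linear isometries, arXiv:2610.28111.

\bibitem{La} J. Lamperti, On the isometries of certain function-spaces, Pacific
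J. Math. 8 (1958), 459--466.

\bibitem{LZ} M. Levchenko and O. Zavarzina, On the plasticity of the unit
spheres of $\ell_1$, $\ell_\infty$, $c$, and Hilbert spaces, arXiv:2605.06622.

\bibitem{Li1} \AA. Lima, Intersection properties of balls and subspaces in
Banach spaces, Trans. Amer. Math. Soc. 227 (1977), 1--62.

\bibitem{Li2} \AA. Lima, Intersection properties of balls in spaces of compact
operators, Ann. Inst. Fourier (Grenoble) 28 (1978), 35--65.

\bibitem{MP} M. Mart\'{\i}n and R. Pay\'a, On CL-spaces and almost CL-spaces,
Ark. Mat. 42 (2004), 107--118.

\bibitem{NPW} S. A. Naimpally, Z. Piotrowski and E. J. Wingler, Plasticity in
metric spaces, J. Math. Anal. Appl. 313 (2006), 38--48.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint,
September 2026, github.com/openai/math.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, in:
\emph{Handbook of the Geometry of Banach Spaces}, Vol.~2, North-Holland, 2003,
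1459--1517.

\bibitem{R} Y. Raynaud, On ultrapowers of non commutative $L_p$ spaces,
J. Operator Theory 48 (2002), 41--68.

\bibitem{RX} Y. Raynaud and Q. Xu, On subspaces of non-commutative
$L_p$-spaces, J. Funct. Anal. 203 (2003), 149--196.

\bibitem{TL} D. Tan and R. Liu, A note on the Mazur--Ulam property of
almost-CL-spaces, J. Math. Anal. Appl. 405 (2013), 336--341.

\bibitem{Tang} J. Tang, Plasticity of the closed unit ball of real $c_0$,
arXiv:2611.38716.

\bibitem{Z} O. Zavarzina, Plasticity of the unit sphere of the space $c_0$,
arXiv:2610.27855.

\bibitem{NP} \emph{A separable Banach space with a nonplastic unit ball},
preprint, arXiv:2612.12098.

\end{thebibliography}

\end{document}
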